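\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\ha}{\tfrac12}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{{\bar a}}
\newcommand{\B}[1]{\boldsymbol{#1}}

\begin{document}

\title{Complete world lines and Rutherford scattering\\ in the massless Staruszkiewicz model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duviryak [arXiv:2511.19388] has found that two massless charges with the retarded-advanced interaction of the Staruszkiewicz model move along straight null rays, as if they were neutral, and that each ray terminates at a finite point of space-time. Here the missing halves of the world lines are derived. We prove that, at fixed energy $M$ and angular momentum $S>0$, the solutions of the massive model converge to two complete broken null lines as the masses vanish in any ratio. The error is of first order in the masses. The end points of the rays become corners, at which the charges are deflected by the Rutherford angle $2\arctan(q_1q_2/S)$. The leading mass correction to this angle is found to all orders in the coupling. The limiting motion keeps Poincar\'e and scale covariance but not special conformal covariance. We also obtain all smooth solutions of the strictly massless equations. Besides straight lines they include an infinite-dimensional family with $M=0$, in which one charge follows an arbitrary null curve and the other follows its conformal image. Thus conformal symmetry does not prevent massless charges from accelerating one another.
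\end{abstract}

\section{Introduction}

Classical electrodynamics of massless charges is conformally invariant, but there is no agreement on how such charges move. Kazinski and Sharapov \cite{KS03} derived a self-force with higher derivatives. Kosyakov \cite{Kos08} and Lechner \cite{Lec15} concluded that there is neither radiation nor self-force. Yaremko \cite{Yar12} found a divergent self-force that makes acceleration impossible.

The mutual interaction is understood in special regimes. The field of a uniformly moving massless charge is a plane shock wave \cite{JKO92}, and a test charge crossing it receives a finite kick \cite{BH03}. Such shock waves also enter Lechner's equations for two massless charges with retarded fields \cite{Lec15}. For two massive charges which both recoil, the scattering angle is computed as a series in the coupling constant; see \cite{SVSB22}, where its high-energy limit is also discussed.

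An exact treatment of recoil is possible in the model of Staruszkiewicz \cite{Sta70,Sta71} and Rudd and Hill \cite{RH70}. In this time-asymmetric version of action-at-a-distance electrodynamics \cite{WF49}, one charge responds to a retarded field and the other to an advanced one, and there is no self-force. The equations of motion are ordinary differential equations. For nonzero masses they have been reduced to quadratures and their orbits have been studied \cite{Kun74,Fah81,Duv97,DST98}.

Duviryak \cite{Duv25} set the masses to zero in the Hamiltonian constraint of this model. He showed that the resulting system is conformally invariant and superintegrable. Its relative orbit is a Kepler hyperbola, yet each world line is a straight null ray. He suggested that this effective absence of interaction is caused by conformal symmetry. He also pointed out that the evolution is incomplete: the first world line begins at a finite point $X_1$, and the second ends at a finite point $X_2$.

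Here we take the massless limit of the solutions rather than of the constraint. The rays of \cite{Duv25} turn out to be halves of complete world lines with corners at $X_1$ and $X_2$, and the charges scatter according to the Rutherford law. The main results are the estimate \eqref{main} for the world lines and the formula \eqref{chi} for the scattering angle. Neither requires a weak coupling. Before that, in Section 3, we solve the strictly massless equations completely. They have curved solutions in addition to the straight ones, so conformal symmetry alone does not exclude interaction.

\section{Equations of motion of Staruszkiewicz model}

We use the metric $(+,-,-,-)$ and the notation $\alpha=q_1q_2\neq0$, $\ba=3-a$, $\eta_a=(-)^{\ba}$ for $a=1,2$. With einbeins $e_a>0$, the Fokker action
\begin{equation}
I=-\sum_a\int\dd\tau_a\Big(\frac{\dot x_a^2}{2e_a}+\frac{e_am_a^2}{2}\Big)
-2\alpha\iint\dd\tau_1\dd\tau_2\,(\dot x_1\cdot\dot x_2)\,\Theta(x^0)\,\delta(x^2),
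\end{equation}
where $x=x_1-x_2$, applies to all masses $m_a\ge0$. It yields the conditions $\pi_a^2=m_a^2$ and the Lorentz equations for the kinetic momenta $\pi_a=\dot x_a/e_a$. Particle 1 moves in the retarded field of particle 2, and particle 2 moves in the advanced field of particle 1.

By a solution we mean a pair of smooth future-directed world lines which obey these equations and on which the fields are finite. Their points are paired by the condition $x^2=0$, $x^0>0$. In a common parametrization this gives $\dot x_1\cdot x=\dot x_2\cdot x>0$, so the parameter $\tau$ can be fixed by
\begin{equation}\label{gauge}
u_a\cdot x=1,\qquad u_a=\dd x_a/\dd\tau .
\end{equation}
From now on a dot denotes $\dd/\dd\tau$. We have
\begin{equation}
\pi_a=\sigma_au_a,\qquad \sigma_a=\pi_a\cdot x>0,\qquad \mu_a:=u_a^2=m_a^2/\sigma_a^2 .
\end{equation}
We also put $w=u_1\cdot u_2\ge0$ and
\begin{equation}
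b_a=\sigma_a+\alpha,\quad B=b_1+b_2,\quad \Delta=\sigma_1\sigma_2-\alpha^2,\quad N=\sigma_1\mu_1+\sigma_2\mu_2 .
\end{equation}
These quantities satisfy
\begin{equation}\label{ids}
b_1b_2=\Delta+\alpha B,\qquad b_a^2+\Delta=\sigma_aB .
\end{equation}

Differentiation of \eqref{gauge} gives $x\cdot\dot u_a=\eta_a(w-\mu_a)$. Hence the strength of the Li\'enard--Wiechert potential $q_au_a/(u_a\cdot x)$ at the position of the other particle is $q_a\,x\wedge h_a$, where $h_a=\dot u_a-\eta_awu_a$. The equations of motion are
\begin{equation}\label{eom}
\dot\pi_a=\alpha\,[(h_\ba\cdot u_a)\,x-h_\ba].
\end{equation}
Contracting them with $x$ and using $x\cdot h_a=-\eta_a\mu_a$, we find
\begin{equation}\label{sig}
\dot\sigma_a=\eta_a[\sigma_a(\mu_a-w)-\alpha\mu_\ba].
\end{equation}

Let the sign $\equiv$ denote equality of 4-vectors up to a multiple of $x$. Both sides of \eqref{eom} are orthogonal to $u_a$, whereas $x$ is not. It is therefore sufficient to impose \eqref{eom} modulo $x$. Similarly, the condition $u_a^2=\mu_a$ determines $u_a$ from its class modulo $x$. Of the six remaining equations, two are \eqref{sig}. The other four contain the transverse accelerations in the combinations $\sigma_a\dot u_a+\alpha\dot u_\ba$, whose determinant is $\Delta$. Thus for $\Delta\ne0$ the model is a smooth system of ordinary differential equations, with a unique local solution for any admissible data $x_a,u_a,\sigma_a$.

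We next recall the integrals of motion \cite{Sta71,Duv97}. Put
\begin{equation}\label{pa}
y_a=\sigma_au_a+\alpha u_\ba,\qquad p_a=y_a-\ha\alpha wx,\qquad\text{so that}\quad p_a\cdot x=b_a .
\end{equation}
Since $h_1\cdot u_2+h_2\cdot u_1=\dot w$, equations \eqref{eom} give
\begin{equation}
\dot p_1=-\dot p_2=\ha\alpha(h_2\cdot u_1-h_1\cdot u_2)\,x-\ha\alpha w(u_1+u_2).
\end{equation}
It follows that $P=p_1+p_2$ and $J=\sum_ax_a\wedge p_a$ are conserved, while the dilatation generator $D=\sum_ax_a\cdot p_a$ obeys
\begin{equation}\label{Ddot}
\dot D=N .
\end{equation}
Explicitly,
\begin{equation}\label{P}
P=b_1u_1+b_2u_2-\alpha wx,\qquad P\cdot x=B,\qquad P^2=b_1^2\mu_1+b_2^2\mu_2+2w\Delta .
\end{equation}

\section{General solution of the massless model}

Let $m_1=m_2=0$. Then \eqref{sig} gives $\dot\pi_a=\sigma_ah_a$, and the equations of motion are equivalent to
\begin{equation}\label{m0}
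\dot\sigma_a=-\eta_aw\sigma_a,\qquad \sigma_1h_1+\alpha h_2\equiv0,\qquad \alpha h_1+\sigma_2h_2\equiv0 .
\end{equation}
In particular, $\Delta$ is conserved. By \eqref{P}, $P^2=2w\Delta$.

Consider first $\Delta\neq0$. Then $h_a\equiv0$. Since $h_a\cdot u_a=0$, we get $h_a=0$, so the momenta $\pi_a$ are constant. If $w=0$, the world lines are parallel null lines. If $w>0$, then $\pi_1\cdot\pi_2=w\sigma_1\sigma_2$ shows that $w$ is constant. Hence $\sigma_a\propto\ee^{-\eta_aw\tau}$ and
\begin{equation}\label{rays}
x_a=X_a+\eta_a\frac{u_a}{w}=X_a+\eta_a\frac{\sigma_\ba\,\pi_a}{\pi_1\cdot\pi_2},\qquad X_a=\mathrm{const}.
\end{equation}
These are the rays found in \cite{Duv25}. Each particle approaches its end point $X_a$ only as the other recedes to infinity. From $X_1-X_2=x-(u_1+u_2)/w$ we obtain
\begin{equation}\label{X12}
(X_1-X_2)\cdot\pi_a=0,\qquad (X_1-X_2)^2=-2/w<0 .
\end{equation}
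So the end points are spacelike separated for either sign of $P^2$. The causal connection between them, left open in \cite{Duv25} for $P^2<0$, does not occur.

Now let $\Delta=0$. The two vector equations in \eqref{m0} are then proportional. We have $P^2=0$ and
\begin{equation}\label{deg}
B=b_a^2/\sigma_a,\qquad b_1=\alpha b_2/\sigma_2,\qquad y_1=\alpha y_2/\sigma_2 .
\end{equation}

If $P=0$, then $B=0$ and $b_a=0$. Hence $\sigma_a=-\alpha$, which requires $\alpha<0$, and \eqref{P} gives $w=0$. Thus $u_1=u_2$ and
\begin{equation}\label{transl}
x_2=x_1-l,
\end{equation}
where $l$ is a constant future null vector. Conversely, let $\alpha<0$, and let $x_1$ be any null curve that is nowhere tangent to $l$. Then \eqref{transl} with $\sigma_a=-\alpha$ gives $w=0$ and $h_1=h_2$, so it solves \eqref{m0}.

If $P\ne0$, the zeros of $B$ are isolated. Indeed, at such a zero $b_a=0$ and $P=-\alpha wx$, so $\dot b_2=w\sigma_2\ne0$. Away from these zeros, \eqref{deg} gives $p_a\equiv b_aP/B$, whence
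\[
J=Z\wedge P,\qquad Z=(b_1x_1+b_2x_2)/B .
\]
Place the origin at one of the points $Z(\tau)$. Then $J=0$ and $Z=\lambda(\tau)P$, that is, $x_1=\lambda P+\sigma_2x/b_2$. This implies $P\cdot x_1=b_2$ and $x_1^2=2\lambda b_2$. Therefore
\begin{equation}\label{xdeg}
\sigma_2=P\cdot x_1-\alpha,\qquad \sigma_2\,x=(P\cdot x_1)\,x_1-\ha x_1^2P,
\end{equation}
and by continuity these relations hold for all $\tau$. Equivalently,
\begin{equation}\label{sct}
x_2=\frac{x_1-c\,x_1^2}{1-2c\cdot x_1},\qquad c=\frac{P}{2\alpha},\qquad c^2=0 .
\end{equation}
This is a special conformal transformation with a null parameter.

To prove the converse, take any null vector $P\neq0$ and any null curve $x_1$. Define $\sigma_2$ and $x$ by \eqref{xdeg}; then $x^2=0$ identically. Assume that
\begin{equation}\label{adm}
\sigma_2>0,\qquad x^0>0,\qquad x\ \text{is nowhere tangent to the curve}.
\end{equation}
Normalize $u_1\cdot x=1$ and put $\sigma_1=\alpha^2/\sigma_2$. Then $u_2\cdot x=1$, and $u_2^2=0$ because \eqref{sct} is conformal. Differentiating $\sigma_2x_2=\ha x_1^2P-\alpha x_1$ gives
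\[
y_2=(x_1\cdot u_1)P-(P\cdot u_1)x_2 .
\]
Since $b_2x_2\equiv b_2x_1\equiv\ha x_1^2P$, it follows that $b_2y_2\equiv\sigma_2(x\cdot u_1)P=\sigma_2P$.

Where $b_2\ne0$, this means $P\equiv y_1+y_2=b_1u_1+b_2u_2$. The condition $P^2=0$ fixes the missing multiple of $x$ to be $-\alpha wx$, so $P$ has the form \eqref{P}. Hence $\dot\sigma_2=P\cdot u_1=w\sigma_2$ and $\dot\sigma_1=-w\sigma_1$. Differentiating \eqref{P} now gives $b_1h_1+b_2h_2\equiv0$, which by \eqref{deg} is the rest of \eqref{m0}. Finally, $b_2=P\cdot x_1$ cannot vanish on an interval, since both $u_1$ and $x$ would be parallel to $P$ there. So \eqref{m0} holds everywhere.

We have obtained the following classification.

\medskip\noindent
\emph{Every massless solution with $\Delta\neq0$ consists of two straight null lines or parts of them. The solutions with $\Delta=0$ are exactly the pairs \eqref{transl} with $\alpha<0$ and, up to translations, the pairs \eqref{sct} subject to \eqref{adm}. They have $P^2=0$.}
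\medskip

Any compact smooth null arc occurs in the family \eqref{sct}, for either sign of $\alpha$. To see this, choose a future null vector $v$ that is not tangent to the arc, and a null $P$ with $P\cdot v>0$. Translate the arc by $\Lambda v$. Then $\sigma_2=\Lambda P\cdot v+O(1)$ and $x=\Lambda v+O(1)$, so \eqref{adm} holds for large $\Lambda$.

A complete curved solution for opposite charges is
\begin{equation}\label{circ}
x_1=\Big(t,\ R\cos\frac tR,\ R\sin\frac tR,\ 0\Big),\qquad x_2=x_1-(L,0,0,L),
\end{equation}
with arbitrary $R,L>0$. Each charge has the kinetic energy $|\alpha|/L$ and is held on its circle by the acceleration field of the other.

\section{Massive charges in center-of-inertia reference frame}

We now allow any masses and consider the domain $\Delta>0$, $P^2=M^2>0$. It contains the asymptotic states of scattering, for which $\sigma_a\to\infty$. In this domain $B\ge2(\sqrt{\sigma_1\sigma_2}-|\alpha|)>0$, so $P$ is future directed. We choose the center-of-inertia frame, $P^i=0$ and $J^{0i}=0$, and units in which $M=1$.

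Write $p_a=\ha P+\eta_a(\upsilon+\lambda x)$, with $\lambda$ chosen so that $\upsilon=(0,\B k)$. With $Y=\ha(x_1+x_2)$ we have
\[
J=Y\wedge P+x\wedge\upsilon,\qquad D=Y^0+x\cdot\upsilon,\qquad x\cdot\upsilon=\ha(\sigma_1-\sigma_2).
\]
Also $x=(r,\B r)$ with $r=B$. The angular momentum is $\B S=\B r\times\B k$, and $J^{0i}=0$ gives $\B Y=r\B k$. We assume $S=|\B S|>0$ and identify the plane of motion with $\mathbb C$. Then
\[
\B r=B\,\ee^{\ii\phi},\qquad r\B k=[\ha(\sigma_2-\sigma_1)+\ii S]\,\ee^{\ii\phi},
\]
and the time $t_a$ and position $\zeta_a$ of particle $a$ are
\begin{equation}\label{pos}
t_a=D+\eta_ab_\ba,\qquad \zeta_a=(\eta_ab_\ba+\ii S)\,\ee^{\ii\phi}.
\end{equation}

Inverting \eqref{pa} gives
\begin{equation}\label{inv}
\Delta\,u_a\equiv\sigma_\ba p_a-\alpha p_\ba .
\end{equation}
Denote the components along $\ee^{\ii\phi}$ and $\ii\ee^{\ii\phi}$ by $\parallel$ and $\perp$. Then \eqref{inv}, together with $\pi_a\cdot x=\sigma_a$ and $\pi_a^2=m_a^2$, yields
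\begin{equation}\label{mom}
\pi_{a\perp}=\eta_a\frac{\sigma_ab_\ba S}{B\Delta},\qquad
\pi_a^0-\pi_{a\parallel}=\frac{\sigma_a}{B},\qquad
\pi_a^0+\pi_{a\parallel}=\frac{B}{\sigma_a}(m_a^2+\pi_{a\perp}^2).
\end{equation}
From $B\dot\phi=u_{1\perp}-u_{2\perp}$ we obtain
\begin{equation}\label{phidot}
\dot\phi=\frac{S}{B\Delta}.
\end{equation}

To find the dynamical constraint, consider the form
\[
Q(p_1,p_2)=\sigma_2p_1^2+\sigma_1p_2^2-2\alpha\,p_1\cdot p_2 .
\]
Adding $\lambda_ax$ to $p_a$ changes it by $2\Delta(\lambda_1+\lambda_2)$. Since $Q(y_1,y_2)=\Delta(N+2\alpha w)$, we get $Q(p_1,p_2)=\Delta N$. On the other hand, $Q(\ha P+\upsilon,\ha P-\upsilon)=(\Delta-S^2)/B$. Thus
\begin{equation}\label{con}
1-S^2/\Delta=BN ,
\end{equation}
which is the constraint of \cite{Duv97,Duv25} in the present variables.

Conversely, any values of $\sigma_1,\sigma_2,\phi,D$ satisfying \eqref{con} define admissible initial data. Take $x_a$ from \eqref{pos}, and $u_a$ from \eqref{inv} with $p_a=\ha P+\eta_a\upsilon$ and from $u_a^2=\mu_a$. The true momenta \eqref{pa} differ from these $p_a$ by vectors $\lambda_ax$. Comparing the values of $Q$ shows that $\lambda_1+\lambda_2=0$, so $P$, $J$ and $D$ have the prescribed values. A solution can therefore be continued as long as $(\sigma_1,\sigma_2)$ stays in a compact part of the domain $\sigma_a>0$, $\Delta>0$.

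By \eqref{ids}, $BN=b_1^2\mu_1+b_2^2\mu_2+\Delta(\mu_1+\mu_2)$. Hence \eqref{P} and \eqref{con} give $2w=S^2/\Delta^2+\mu_1+\mu_2$, and \eqref{sig} becomes a closed system:
\begin{equation}\label{red}
2\eta_a\dot\sigma_a=N-B\mu_\ba-\sigma_aS^2/\Delta^2 .
\end{equation}

The massless limit is controlled by the two angles
\begin{equation}\label{theta}
\vartheta_a=\phi+2\eta_a\arg(b_\ba+\ii S),\qquad 0<\arg(b_\ba+\ii S)<\pi .
\end{equation}
In terms of them, \eqref{pos} takes the form
\begin{equation}\label{line}
\zeta_a=(t_a-D-\ii S)\,\ee^{\ii\vartheta_a}.
\end{equation}
Equations \eqref{ids} and \eqref{con} imply
\[
(b_1+\ii S)(b_2+\ii S)=B(\alpha+\Delta N+\ii S),\qquad b_2^2+S^2=B(\sigma_2-\Delta N).
\]
The first identity gives
\begin{equation}\label{diff}
\vartheta_1-\vartheta_2=2\arg(\alpha+\Delta N+\ii S).
\end{equation}
The second, together with \eqref{phidot} and \eqref{red}, gives
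\[
\frac{b_2^2+S^2}{S}\,\dot\vartheta_1
=\frac{\sigma_2}{\Delta}-N-\Big(\frac{\sigma_2S^2}{\Delta^2}+B\mu_1-N\Big)
=B\Big(\frac{\sigma_2N}{\Delta}-\mu_1\Big),
\]
that is,
\begin{equation}\label{thdot}
\dot\vartheta_1=\frac{S\,(m_2^2+\alpha^2\mu_1)}{\Delta\,(\sigma_2-\Delta N)}>0\qquad(m_a>0).
\end{equation}
All these relations are exact. They are invariant under the reflection
\begin{equation}\label{refl}
1\leftrightarrow2,\qquad (\tau,D,\phi)\to-(\tau,D,\phi),\qquad
(t_a,\zeta_a,\vartheta_a)\to-(t_\ba,\zeta_\ba^{*},\vartheta_\ba),
\end{equation}
which also exchanges the masses.

Let us introduce
\begin{equation}
\rho_0=\sqrt{\alpha^2+S^2},\qquad \phi_0=\arg(\alpha+\ii S),\qquad \kappa=|\alpha|/\rho_0<1 .
\end{equation}
For $m_a=0$, equation \eqref{con} reads $\Delta=S^2$. Its derivation did not use $S>0$, so every massless solution with $P^2>0$ has $S>0$. The quantities $D$ and $\vartheta_a$ are then constant. After a time translation and a rotation, $D=0$ and $\vartheta_a=\eta_a\phi_0$, so the rays \eqref{rays} are
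\begin{equation}\label{halves}
\zeta_1=(t-\ii S)\,\ee^{\ii\phi_0}\quad(t>\alpha),\qquad
\zeta_2=(t-\ii S)\,\ee^{-\ii\phi_0}\quad(t<-\alpha).
\end{equation}

\section{Scattering angle at small masses}

Let $m_1,m_2>0$ and $\eps=(m_1+m_2)/M$. The equations of Section 4 are unchanged if $\alpha,S,\sigma_a,D,t_a,\zeta_a$ are multiplied by a common factor and $\tau$ by its square. We may thus set $\rho_0=1$ as well as $M=1$.

Fix $\kappa_0<1$ and let $\kappa\le\kappa_0$. Below, the constants $C$, the constants in $O(\cdot)$, and the required smallness of $\eps$ depend only on $\kappa_0$. In particular, they do not depend on $m_1/m_2$.

Introduce the variables $\rho,z,\beta,s$ by
\[
\sigma_1=\rho/z,\qquad\sigma_2=\rho z,\qquad\beta=\alpha/\rho,\qquad s=\sqrt{1-S^2/\Delta}.
\]
Here $\Delta=\rho^2-\alpha^2$, so $s$ is an increasing function of $\rho$. Equations \eqref{con} and \eqref{red} become
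\begin{align}
s^2&=m_1^2(1+z^2+2\beta z)+m_2^2(1+z^{-2}+2\beta/z),\label{c1}\\
2\rho\dot\rho&=m_1^2(z^2+\beta z)-m_2^2(z^{-2}+\beta/z),\label{c2}\\
\frac{\dot z}{z}&=\frac{S^2}{2\Delta^2}+\frac{\alpha N}{2\rho^2},\qquad N=\frac{m_1^2z+m_2^2/z}{\rho}.\label{c3}
\end{align}
Since $BN>0$, we have $\Delta>S^2$. Thus $\rho>1$, $|\beta|\le\kappa_0$ and $0<s<1$. The inequality $1+z^2+2\beta z\ge(1-\kappa_0)(1+z^2)$ and \eqref{c1} then give
\begin{equation}\label{bounds}
m_2/C\le z\le C/m_1,\qquad \rho N=O(\eps),\qquad \rho\dot\rho=O(1).
\end{equation}
Consequently every solution exists for all $\tau\in\mathbb R$.

Suppose that $z\ge1$, and put $\xi=m_1z$. By \eqref{c1}, $s^2=\xi^2+O(\eps\xi+\eps^2)$. Treating the cases $\xi\ge\eps$ and $\xi\le\eps$ separately, and then using \eqref{c2}, we find
\begin{equation}\label{xis}
\xi=s+O(\eps),\qquad 2\rho\dot\rho=s^2+O(\eps)\qquad(z\ge1).
\end{equation}

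We call $s^2\le\ha$ the inner zone and $s^2\ge\ha$ the outer zone. In the inner zone $\Delta\le2S^2$, so \eqref{c3} gives
\begin{equation}\label{inner}
\dd\tau=(1+O(\eps))\,\frac{2\Delta^2}{S^2}\,\frac{\dd z}{z}.
\end{equation}
Thus $\ln z$ grows there at a rate bounded away from zero. In the outer zone $z\ne1$ by \eqref{c1}. For $z>1$, \eqref{xis} gives
\begin{equation}\label{outer}
z=(1+O(\eps))\frac{s}{m_1},\qquad
\dd\tau=(1+O(\eps))\frac{2\rho\,\dd\rho}{s^2}=(1+O(\eps))\frac{2\Delta^2}{S^2}\frac{\dd s}{s}.
\end{equation}
So in the outer zone $\rho^2$ increases at a rate bounded away from zero if $z>1$. By \eqref{refl}, it decreases at such a rate if $z<1$.

Because $z$ is bounded above and below, a solution cannot remain in the inner zone indefinitely. Hence every solution comes from $\rho=\infty$ with $z<1$, crosses the inner zone once, and returns to $\rho=\infty$ with $z>1$. It passes through $z=1$ exactly once.

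At $z=1$, equation \eqref{c1} has a root, and every root satisfies $\rho=1+O(\eps^2)$. In this range the difference of its two sides increases with $\rho$, so the root is unique. Thus $M$ and $S$ determine a single solution up to Poincar\'e transformations. We fix the remaining freedom by setting $\tau=D=\phi=0$ at $z=1$. At that moment $N=O(\eps^2)$, and \eqref{theta} and \eqref{diff} give
\begin{equation}\label{th0}
\vartheta_1(0)=-\vartheta_2(0)=\phi_0+O(\eps^2).
\end{equation}

Let $\tau\ge0$, so that $z\ge1$. Since $\Delta N/\sigma_2\le\sigma_1N=m_1^2+m_2^2/z^2\le\eps^2$, equation \eqref{thdot} becomes
\begin{equation}\label{th1}
\dot\vartheta_1=(1+O(\eps^2))\,S\Big[\frac{m_2^2}{\Delta\rho z}+\frac{\alpha^2m_1\xi}{\Delta\rho^3}\Big].
\end{equation}
The integral of the first term is at most $Cm_2^2\int_1^\infty\dd z/z^2$ over the inner zone and $Cm_1m_2^2\int_1^\infty\dd\rho/\rho^2$ over the outer zone. It is therefore $O(\eps^2)$.

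For the second term, use $\Delta=S^2/(1-s^2)$ and $\rho^2=(1-\kappa^2s^2)/(1-s^2)$ to write
\[
f(s):=\frac{2\Delta}{S^2\rho^3}=\frac{2\sqrt{1-s^2}}{(1-\kappa^2s^2)^{3/2}} .
\]
By \eqref{inner} and \eqref{outer}, the form $\xi\,\dd\tau/(\Delta\rho^3)$ equals $(1+O(\eps))f(s)\,\dd\xi$ in the inner zone and $(1+O(\eps))f(s)\,\dd s$ in the outer zone. In the inner zone $\xi$ increases from $m_1$ to $2^{-1/2}+O(\eps)$, and $f(s)=f(\xi)+O(\eps)$ by \eqref{xis}. Therefore
\[
\int_0^\infty\frac{\xi\,\dd\tau}{\Delta\rho^3}=\int_0^1f(s)\,\dd s+O(\eps).
\]
The substitution $s=\sin\theta$ and an integration by parts give
\[
\int_0^1f(s)\,\dd s=2\int_0^{\pi/2}\frac{\sin^2\theta\,\dd\theta}{\sqrt{1-\kappa^2\sin^2\theta}}
=\frac{2\,[\mathsf K(\kappa)-\mathsf E(\kappa)]}{\kappa^2},
\]
where $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals of modulus $\kappa$. As $\tau\to\infty$ we have $b_2\to\infty$, so $\vartheta_1-\phi\to0$. Thus
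\begin{equation}\label{phiinf}
\phi(+\infty)=\vartheta_1(+\infty)=\phi_0+2m_1S\,[\mathsf K(\kappa)-\mathsf E(\kappa)]+O(\eps^2).
\end{equation}
The same formula with $m_1$ replaced by $m_2$ gives $-\phi(-\infty)$, by \eqref{refl}.

It remains to relate $\phi(\pm\infty)$ to the directions of motion. For $\tau\to+\infty$, equations \eqref{mom} and \eqref{outer} give
\begin{equation}\label{asym}
\pi_{a\perp}\to0,\qquad \pi_{a\parallel}=\ha\eta_a+O(\eps),\qquad \pi_a^0=\ha+O(\eps).
\end{equation}
So particle $a$ leaves in the direction $\eta_a\ee^{\ii\phi(+\infty)}$. By \eqref{refl}, it arrives in the direction $-\eta_a\ee^{\ii\phi(-\infty)}$. Both particles are deflected by the angle $\chi=\pi-\phi(+\infty)+\phi(-\infty)$, counted positive for repulsion. Restoring the units, we obtain
\begin{equation}\label{chi}
\boxed{\ \chi=2\arctan\frac{\alpha}{S}-2\,\frac{m_1+m_2}{M}\,\frac{S}{\rho_0}\,
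\big[\mathsf K(\kappa)-\mathsf E(\kappa)\big]+O(\eps^2).\ }
\end{equation}

There is an independent check at weak coupling. Since $\mathsf K-\mathsf E=\frac\pi4\kappa^2+O(\kappa^4)$, the explicit terms of \eqref{chi} through third order in $\alpha/S$ are
\begin{equation}
\frac{2\alpha}{S}-\frac{\pi\eps\alpha^2}{2S^2}-\frac{2\alpha^3}{3S^3}.
\end{equation}
These agree, up to $O(\eps^2)$, with the conservative scattering angle of ordinary electrodynamics given in eqs.~(1.4) and (1.13) of \cite{SVSB22}.

\section{Particle world lines in the massless limit}

We keep the conventions of Section 5 and compare the massive world lines with the broken null lines
\begin{equation}\label{broken}
\zeta_a^{(0)}(t)=\eta_a\big[\,1+\alpha\,|t-\eta_a\alpha|+\ii S\,(t-\eta_a\alpha)\big],\qquad t\in\mathbb R .
\end{equation}
They have unit speed, since $\alpha^2+S^2=1$. For $a=1$, $t>\alpha$, and for $a=2$, $t<-\alpha$, they coincide with the rays \eqref{halves}. For $t\ge-\alpha$ we have
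\begin{equation}\label{newhalf}
\zeta_2^{(0)}(t)=-(t+2\alpha-\ii S)\,\ee^{\ii\phi_0}.
\end{equation}
The pair \eqref{broken} is invariant under \eqref{refl}, so it suffices to consider $\tau\ge0$. The angle $\vartheta_1$ is monotonic, and \eqref{th0} and \eqref{phiinf} give
\begin{equation}\label{thb}
\vartheta_1(\tau)=\phi_0+O(\eps)\qquad(\tau\ge0).
\end{equation}

We first estimate $D=\int_0^\tau N\,\dd\tau$. By \eqref{inner},
\begin{equation}\label{Din}
0\le D\le C\int_1^{C/m_1}\Big(m_1^2+\frac{m_2^2}{z^2}\Big)\dd z=O(\eps)\qquad\text{(inner zone)}.
\end{equation}
In the outer zone $N=s^2/B$ and $B=(1+O(\eps))\rho z$. Thus \eqref{outer} gives
\[
\dd D=(1+O(\eps))\,2m_1\dd\rho/s,\qquad \sigma_1=(1+O(\eps))\,m_1\rho/s .
\]
Since $1/s=1+O(\rho^{-2})$, both $\ha D$ and $\sigma_1$ equal $(1+O(\eps))m_1\rho+O(\eps)$. Hence
\begin{equation}\label{Dout}
D=2\sigma_1+O\big(\eps(1+\sigma_1)\big)\qquad\text{(outer zone)}.
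\end{equation}

For particle 1 we have $t_1=D+\sigma_2+\alpha>\alpha$, so \eqref{line} gives
\[
\zeta_1-\zeta_1^{(0)}(t_1)=(t_1-\ii S)(\ee^{\ii\vartheta_1}-\ee^{\ii\phi_0})-D\,\ee^{\ii\vartheta_1}.
\]
In the outer zone $\sigma_1=\sigma_2/z^2\le C\eps^2\sigma_2$. Therefore $D=O(\eps(1+\sigma_2))$ in both zones. As $\sigma_2\le1+|t_1|$, the difference above is $O(\eps(1+|t_1|))$.

For particle 2 in the inner zone, $\sigma_1$ is bounded and $\Delta N=O(\eps)$. Equations \eqref{diff} and \eqref{thb} give $\vartheta_2=-\phi_0+O(\eps)$. By \eqref{pos}, \eqref{line} and \eqref{Din},
\begin{equation}\label{p2in}
t_2=-\alpha-\sigma_1+O(\eps),\qquad \zeta_2=\zeta_2^{(0)}(-\alpha-\sigma_1)+O(\eps).
\end{equation}
In the outer zone $b_2\ge1/(Cm_1)$, so \eqref{theta} and \eqref{thb} give $\phi=\phi_0+O(\eps)$. By \eqref{pos}, \eqref{newhalf} and \eqref{Dout},
\begin{equation}\label{p2out}
t_2=-\alpha+\sigma_1+O\big(\eps(1+\sigma_1)\big),\qquad
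\zeta_2=\zeta_2^{(0)}(-\alpha+\sigma_1)+O\big(\eps(1+\sigma_1)\big).
\end{equation}
The function $\zeta_2^{(0)}$ has unit Lipschitz constant, and $1+\sigma_1\le C(1+|t_2|)$. Thus $\zeta_2-\zeta_2^{(0)}(t_2)=O(\eps(1+|t_2|))$ in both zones.

Finally, $t_1,t_2\to+\infty$ as $\tau\to+\infty$, and by \eqref{refl} both tend to $-\infty$ as $\tau\to-\infty$. Restoring the units, we arrive at the main result.

\medskip\noindent
\emph{For every $\kappa_0<1$ there are $\eps_0,C>0$ with the following property. Let $m_1,m_2>0$, $m_1+m_2\le\eps_0M$, $S>0$ and $|\alpha|/\rho_0\le\kappa_0$. Then the scattering solution with energy $M$ and angular momentum $S$ is unique up to Poincar\'e transformations, and both its world lines are complete. In the frame fixed above they satisfy, for all $t\in\mathbb R$,}
\begin{equation}\label{main}
\boxed{\ \big|\zeta_a(t)-\zeta_a^{(0)}(t)\big|\le C\,\frac{m_1+m_2}{M}\Big(\frac{\rho_0}{M}+|t|\Big),\ }
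\end{equation}
\emph{where}
\begin{equation}\label{limit}
\zeta_a^{(0)}(t)=\eta_a\Big[\frac{\rho_0}{M}+\frac{\alpha}{\rho_0}\Big|t-\frac{\eta_a\alpha}{M}\Big|
+\frac{\ii S}{\rho_0}\Big(t-\frac{\eta_a\alpha}{M}\Big)\Big].
\end{equation}

The first power of the masses in \eqref{main} cannot be improved, because the mass term in \eqref{chi} does not vanish. Every massless solution with $P^2>0$ is of the form \eqref{halves}, so every such solution is completed by \eqref{limit}. Its end points $X_a$, with $t=\eta_a\alpha/M$ and $\zeta=\eta_a\rho_0/M$, are the corners.

The incoming lines of \eqref{limit} are antiparallel and lie at the distance $d=2S/M$ from each other. At the corners both particles turn by the angle $\chi_0=2\arctan(\alpha/S)$. Hence
\begin{equation}\label{ruth}
\tan\frac{\chi_0}{2}=\frac{2\alpha}{Md},\qquad
\frac{\dd\Sigma}{\dd\Omega}=\frac{\alpha^2}{M^2\sin^4(\chi_0/2)},
\end{equation}
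where $\Sigma$ is the cross section. This is the Rutherford law.

The kinetic energies also converge away from the corners. Take $\tau\geq0$, fix $t_a$, and let $\eps\to0$. For particle 1 the value of $\sigma_2$ is bounded, hence so is $z$. For particle 2 with $t_2<-\alpha/M$, the same follows from \eqref{p2in} and \eqref{p2out}. In both cases $\Delta\to S^2$. For particle 2 with $t_2>-\alpha/M$, equation \eqref{p2out} shows that $\sigma_1$ has a positive limit while $\rho,z\to\infty$. Substituting in \eqref{mom} and using \eqref{refl}, we find
\begin{equation}\label{energy}
\pi_a^0\to\frac{M}{2\cos^2(\chi_0/2)}\ \ \text{on the rays \eqref{halves}},\qquad
\pi_a^0\to\frac M2\ \ \text{on the added halves}.
\end{equation}

This identifies the mechanism of the deflection. By \eqref{X12}, the corner $X_1$ lies on the shock plane of the incoming particle 2. By \eqref{energy}, particle 1 acquires there the transverse momentum $M\tan(\chi_0/2)=2\alpha/d$, while its light-cone momentum keeps the value $M$. These are the known jump conditions for a test charge crossing a shock wave \cite{BH03}. Here they follow from the exact motion of two recoiling charges. The corner $X_2$ is produced in the same way by the advanced shock wave of the outgoing particle 1. Comparison of \eqref{energy} with \eqref{asym} shows that, for the energies, the limits $m_a\to0$ and $|t|\to\infty$ do not commute.

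The completion \eqref{limit} is covariant under Poincar\'e transformations and dilatations, but not under special conformal transformations. To see this, put the origin at $X_2$ and consider the part $\tau\le0$ of the massless solution \eqref{rays}. Apply the map
\[
x_a\mapsto\frac{x_a-c\,x_a^2}{1-2c\cdot x_a+c^2x_a^2}
\]
with a small $c$ such that $c\cdot\pi_2>0$. Its denominator is positive on this part. By conformal invariance \cite{Duv25} the image is again a solution, and it has $P^2>0$ by continuity in $c$.

The points $-\lambda\pi_2$ of the second ray go to $-\lambda\pi_2/(1+2\lambda\,c\cdot\pi_2)$, which have a finite limit as $\lambda\to\infty$. So the transformed particle 1 reaches the image of $X_1$ while the transformed particle 2 is still at a finite point. By \eqref{rays}, the image of $X_1$ is then an interior point of the maximally extended new ray, and the completion of the new solution has no corner there.

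\section*{Conclusions}

The rays found in \cite{Duv25} describe the motion of particle 1 after its deflection and of particle 2 before its deflection. The remaining halves are lost when the masses are set to zero in the equations, because the terms $m_a^2/\sigma_a$ are not small near $\sigma_a=0$. Taking the limit in the solutions restores them. For every massless solution with $P^2>0$ it gives complete world lines, independent of the mass ratio, with the error bound \eqref{main}. The charges scatter according to the Rutherford law \eqref{ruth}, and the first mass correction is given by \eqref{chi}.

Conformal symmetry has a more limited role than was suggested in \cite{Duv25}. The smooth massless solutions are necessarily straight when $\sigma_1\sigma_2\neq\alpha^2$. When $\sigma_1\sigma_2=\alpha^2$, the same conformally invariant equations admit arbitrary null arcs as world lines, and for opposite charges they admit complete accelerated motions such as \eqref{circ}. In the scattering regime, the massless limit of the solutions is not covariant under special conformal transformations.

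The convergence result does not cover exactly head-on collisions, $S=0$, and its constants are not claimed to be uniform as $S/|\alpha|\to0$. All results concern the model without self-force. They do not decide between the different forms of radiation reaction proposed in \cite{KS03,Kos08,Lec15,Yar12}.

\end{document}
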